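# Tight Bounds for Graph XPath with Nested Data Equality Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of containment for two-way graph queries with arbitrarily nested data equality tests. The problem is PSpace-complete for two-way regular queries and for positive graph XPath. With negation of node expressions it is ExpTime-complete, over finite graphs as well as over arbitrary ones. This settles cases left open by Kostylev, Reutter and Vrgoč. We also obtain ExpTime-completeness for graph XPath with the comparisons ⟨α = β⟩ and ⟨α ≠ β⟩, data constants and nominals. The proofs replace the stack of pending data values by summaries of polynomial size.

## 1 Introduction

Graph XPath (GXPath) [13] is a query language for graphs whose nodes carry data values. Its navigational part is a variant of propositional dynamic logic (PDL) with converse. It compares data in two ways. A path expression $\alpha_=$ or $\alpha_{\ne}$ compares the two ends of an $\alpha$-path. A node expression $\langle\alpha=\beta\rangle$ or $\langle\alpha\ne\beta\rangle$ compares the ends of two paths that leave the current node. Regular expressions with tests of the first kind are called regular queries with data tests (RQDs).

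The basic problem in the static analysis of such queries is containment. Without data tests and path complementation, it is ExpTime-complete for GXPath [12]. Kostylev, Reutter and Vrgoč [10, 11] showed that it is undecidable for RQDs, but PSpace-complete for *positive* RQDs, which use only $\alpha_=$. They left open the positive case for two-way RQDs and for GXPath. Comparisons of the second kind have mostly been studied on trees, where satisfiability with upward and downward navigation is decidable but not primitive recursive [5]. On graphs, Areces, Cassano and Fervari [1] proved PSpace-completeness for a star-free language with nominals.

Some upper bounds follow from results on intersection, because $\alpha_=$ can be written as $\alpha\cap(e\cup e^-)^*$ with a fresh label $e$. This gives ExpSpace for queries without negation [15], and 2ExpTime with negation over arbitrary graphs [7]. Both bounds drop by an exponential if the nesting of intersections is bounded, or if one intersects only with the identity, as in PDL with loops [4, 7, 15, 16]. Nested equality tests meet neither condition. Moreover, databases are finite, and with negation the finite model property fails. For finite graphs, even decidability appears to have been unknown. The closest work is that of Bednarczyk and Swoboda [3], who decide finite satisfiability for fragments of PDL with loops and leave the full logic open.

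In this article we prove the following tight bounds for containment. The languages are defined in Section 2.

| Language | Graphs | Upper bound from earlier work | This article |
|---|---|---|---|
| positive two-way RQDs, $\mathrm{GXPath}^+_=$ | finite or arbitrary | ExpSpace | PSpace-complete |
| $\mathrm{GXPath}_=$ | arbitrary | 2ExpTime | ExpTime-complete |
| $\mathrm{GXPath}_=$ | finite | none known to us | ExpTime-complete |
| $\mathrm{GXPath}_{\rm cmp}$ | finite or arbitrary | none known to us | ExpTime-complete |

A walk that evaluates nested tests carries a stack of data values, and tracking that stack costs an exponential. We show that it need not be tracked. A satisfiable expression has a model in which data classes do not cross. In such a model, a walk between two members of a class can be cut into pieces that connect neighbouring members. Each piece is summarized by a pair of automaton states, in the manner of the annotations for two-way automata [19].

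For finite models we use the theorem of Ribes and Zalesskii [18], once for each test. Treating strongly connected parts of an automaton as subgroups goes back to Pin and Reutenauer [17]. The connection between this theorem and the construction of finite structures is due to Herwig and Lascar [9].

Section 2 defines the languages and the automata. Section 3 introduces quasi-models and states the results. Section 4 gives an example, Section 5 contains the proofs, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Graph XPath with Data Tests

Let $\Sigma$ be a finite set of edge labels and $\Sigma^\pm=\Sigma\cup\{a^-\mid a\in\Sigma\}$. A *data graph* has a non-empty set $V$ of nodes, a relation $E_a\subseteq V^2$ for each $a\in\Sigma$, and a data value at each node. We write $u\sim v$ if $u$ and $v$ have the same value, and $E_{a^-}$ for the converse of $E_a$.

The *path expressions* and *node expressions* of $\mathrm{GXPath}_=$ are as follows, where $a\in\Sigma^\pm$:

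$$\alpha::=\varepsilon\mid a\mid[\varphi]\mid\alpha\cdot\alpha\mid\alpha\cup\alpha\mid\alpha^+\mid\alpha_=
\qquad
\varphi::=\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle\alpha\rangle .$$

A path expression denotes a binary relation $[\![\alpha]\!]$ on $V$. Here $\varepsilon$ is the identity, $a$ is $E_a$, and the *test* $[\varphi]$ is the identity on the nodes satisfying $\varphi$. The operators $\cdot$, $\cup$ and $^+$ are composition, union and transitive closure, and $[\![\alpha_=]\!]=[\![\alpha]\!]\cap{\sim}$. The expression $\langle\alpha\rangle$ holds on the domain of $[\![\alpha]\!]$. We abbreviate $\varepsilon\cup\alpha^+$ to $\alpha^*$.

$\mathrm{GXPath}^+_=$ is the fragment without $\neg$. *Positive two-way RQDs* are the path expressions without tests $[\varphi]$.

The language $\mathrm{GXPath}_{\rm cmp}$ omits $\alpha_=$ and adds the following.

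- $\langle\alpha=\beta\rangle$ holds at $u$ if some $\alpha$-successor and some $\beta$-successor of $u$ have equal values. The expression $\langle\alpha\ne\beta\rangle$ is defined likewise, with different values.
- $({=}c)$ holds at the nodes with the constant value $c$.
- A *nominal* $o$ holds at exactly one node.
- The path expression $U$ denotes $V^2$.

We say that $\alpha$ is *contained* in $\beta$ if $[\![\alpha]\!]\subseteq[\![\beta]\!]$ in every graph of the class considered. For a fresh label $z$, containment fails iff

$$\langle\alpha\cdot[\langle z\rangle]\rangle\wedge\neg\langle\beta\cdot[\langle z\rangle]\rangle \tag{1}$$

is satisfiable in that class: mark the target of a counterexample with a $z$-loop. Conversely, $\varphi$ is unsatisfiable iff $[\varphi]$ is contained in $[\neg\top]$. We therefore work with satisfiability.

### 2.2 Levels and Their Automata

Fix a node expression $\varphi_0$ of $\mathrm{GXPath}_=$. Different occurrences of a subexpression are regarded as different.

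A *level* is a subexpression $\langle\alpha\rangle$ or $\alpha_=$, and $\alpha$ is its *body*. Levels of the first form are *roots*. A level $\sigma=\gamma_=$ is a *child* of $\lambda$ if it occurs in the body of $\lambda$ outside all tests $[\psi]$ and all other levels inside that body. We write $\sigma\prec\lambda$ if $\sigma$ is a proper descendant of $\lambda$.

The body of $\lambda$ is a regular expression over $\Sigma^\pm$, tests and children. Take its Thompson automaton, with state set $Q_\lambda$, initial state $i_\lambda$ and final state $f_\lambda$. The sets $Q_\lambda$ are pairwise disjoint. Each child $\sigma$ labels exactly one transition $p\to q$. Replace it by the $\varepsilon$-transitions $p\to i_\sigma$ and $f_\sigma\to q$, which count as transitions of $\lambda$. Put

$$Q^\lambda=Q_\lambda\cup\bigcup_{\sigma\prec\lambda}Q_\sigma .$$

A *labelled* data graph also assigns to each node $v$ a set $\ell(v)$ of node subexpressions. A *configuration* is a pair of a node and a state. A *$\lambda$-step* from $(u,p)$ to $(v,q)$ is one of the following:

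- an *edge step*, where $\lambda$ has a transition $p\to q$ labelled $a\in\Sigma^\pm$ and $E_a(u,v)$;
- a *local step*, where $u=v$ and $\lambda$ has a transition $p\to q$ labelled $\varepsilon$, or labelled $[\psi]$ with $\psi\in\ell(u)$.

By induction on levels, let $\leadsto_\lambda$ be the least preorder on $V\times Q^\lambda$ that contains the $\lambda$-steps and satisfies, for every child $\sigma$ of $\lambda$,

$$(u,r)\leadsto_\sigma(v,s)\ \text{ and }\ u\sim v\quad\Longrightarrow\quad(u,r)\leadsto_\lambda(v,s). \tag{2}$$

By iteration, (2) holds for all $\sigma\prec\lambda$. Maps that preserve labels, edges and $\sim$ also preserve $\leadsto_\lambda$.

Let $[\![\alpha]\!]_\ell$ be the value of $\alpha$ when each outermost test $[\psi]$ is read as the condition $\psi\in\ell(v)$. This value is monotone in $\ell$.

**Lemma 2.1.** If $\lambda$ has body $\alpha$, then $(u,i_\lambda)\leadsto_\lambda(v,f_\lambda)$ iff $(u,v)\in[\![\alpha]\!]_\ell$.

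*Proof.* We use induction on levels. A path of generating pairs between states of $Q_\lambda$ consists of steps within $Q_\lambda$ and *visits* to sets $Q^\sigma$, for children $\sigma$. A visit starts in some $(u',i_\sigma)$, ends in some $(v',f_\sigma)$, and uses only pairs given by (2). Both $\leadsto_\sigma$ and $\sim$ are preorders. So such a visit exists iff $u'\sim v'$ and $(u',i_\sigma)\leadsto_\sigma(v',f_\sigma)$. By induction, this means $(u',v')\in[\![\sigma]\!]_\ell$. The paths thus correspond to the runs of the original automaton. ∎

### 2.3 Two Known Theorems

The *width* of a formula is the largest number of free variables in any of its subformulas.

**Theorem 2.2** ([8, 2]). Satisfiability and finite satisfiability of guarded fixpoint sentences of bounded width are in ExpTime.

**Theorem 2.3** ([18]). In a free group $F$, every product $H_1\cdots H_k$ of finitely generated subgroups is closed in the profinite topology.

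Call $X\subseteq F$ *simple* if it is a finite union of sets $g_0H_1g_1\cdots H_kg_k$, where $g_i\in F$ and the $H_i$ are finitely generated subgroups. Each of these sets is a translate of a product of conjugates of the $H_i$, so $X$ is closed. Hence, if $X$ is simple and $1\notin X$, then some normal subgroup of finite index is disjoint from $X$.

## 3 Quasi-Models for Graph XPath

### 3.1 The Data Structure

**Definition 3.1.** A *summary structure* consists of:

- a set $N$ of *points*, each with a label $\ell(x)$;
- a family of *guarded sets* of at most four points, which contains all singletons and is closed under subsets;
- binary relations $E_a$ (for $a\in\Sigma$) and $\mathit{Eq}$ on $N$;
- for each level $\lambda$, a binary relation $R_\lambda$ on $N\times Q^\lambda$;
- a set $A$ of configurations.

Any two points related by $E_a$, $\mathit{Eq}$ or $R_\lambda$ must form a guarded set. Steps are defined as in Section 2.2. The following conditions must hold.

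- **(C1)** $\mathit{Eq}$ is reflexive and symmetric. For every guarded set $X$, the restriction of $R_\lambda$ to $X\times Q^\lambda$ is a preorder.
- **(C2)** $R_\lambda$ contains the $\lambda$-steps. If $\sigma$ is a child of $\lambda$, $\mathit{Eq}(x,y)$ and $(x,r)\,R_\sigma\,(y,s)$, then $(x,r)\,R_\lambda\,(y,s)$.
- **(C3)** For every root $\lambda$, the set $A$ contains all $(x,f_\lambda)$ and is closed under $R_\lambda$-predecessors. If $(x,i_\lambda)\in A$, then $\lambda\in\ell(x)$.
- **(C4)** Each label respects $\top$, $\neg$, $\wedge$ and $\vee$ on the subexpressions of $\varphi_0$.

A pair in $R_\lambda$ is *strict* if its converse is not in $R_\lambda$. The structure is *stable* if no closed path of any $R_\lambda$ contains a strict pair.

Intuitively, $R_\lambda$ is an upper estimate of $\leadsto_\lambda$, recorded only on guarded sets. The information on one guarded set has polynomial size.

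### 3.2 Derivation Rules

Condition (C3) protects the expressions $\langle\alpha\rangle$ that should be false. Those that should be true need witnesses, which we derive using three kinds of *goals*:

- $\mathrm{Run}_\lambda(x,r;y,s)$, for $r,s\in Q^\lambda$, describes a walk from one member of a data class to another.
- $\mathrm{Gap}_\sigma(x,p;y,q)$, for $p,q\in Q_\sigma$, describes a walk that begins and ends with an edge step.
- $\mathrm{Top}_\lambda(x,p)$, for a root $\lambda$ and $p\in Q_\lambda$, describes a walk to the final state.

Write $\mathrm{Loc}(x,r,s)$ if there is a local step from $(x,r)$ to $(x,s)$, and $\mathrm{Edge}(x,p;y,q)$ if there is an edge step from $(x,p)$ to $(y,q)$. The rules are:

$$\begin{array}{lll}
\text{(D1)}&\mathrm{Run}_\lambda(x,r;x,r)&\\
\text{(D2)}&\mathrm{Run}_\lambda(x,r;z,t)&\Leftarrow\ \mathrm{Loc}(x,r,s),\ \mathrm{Run}_\lambda(x,s;z,t)\\
\text{(D3)}&\mathrm{Run}_\lambda(x,r;z,t)&\Leftarrow\ \mathit{Eq}(x,y),\ \mathit{Eq}(x,z),\ \mathrm{Gap}_\sigma(x,r;y,s),\ \mathrm{Run}_\lambda(y,s;z,t)\quad(\sigma\prec\lambda)\\
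\text{(D4)}&\mathrm{Gap}_\sigma(x,p;y,q)&\Leftarrow\ \mathrm{Edge}(x,p;y,q)\\
\text{(D5)}&\mathrm{Gap}_\sigma(x,p;w,q)&\Leftarrow\ \mathrm{Edge}(x,p;y,p'),\ \mathrm{Run}_\sigma(y,p';z,q'),\ \mathrm{Gap}_\sigma(z,q';w,q)\\
\text{(D6)}&\mathrm{Top}_\lambda(x,p)&\Leftarrow\ \mathrm{Run}_\lambda(x,p;y,f_\lambda)\\
\text{(D7)}&\mathrm{Top}_\lambda(x,p)&\Leftarrow\ \mathrm{Run}_\lambda(x,p;y,q),\ \mathrm{Edge}(y,q;z,q'),\ \mathrm{Top}_\lambda(z,q')
\end{array}$$

An instance of a rule may be used only if its points form a guarded set. Derivations are finite.

### 3.3 Checking Satisfiability

**Definition 3.2.** A *quasi-model* of $\varphi_0$ is a summary structure in which $\varphi_0$ belongs to some label and the following holds.

- **(C5)** For every root $\lambda\in\ell(x)$, the goal $\mathrm{Top}_\lambda(x,i_\lambda)$ is derivable.

The next theorem follows from Lemma 5.2 and Corollary 5.7.

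**Theorem 3.3 (Soundness and Completeness).** The expression $\varphi_0$ is satisfiable iff it has a quasi-model. It is satisfiable in a finite data graph iff it has a finite stable quasi-model.

Together with Lemma 5.1 and Theorem 2.2, this gives the upper bounds in our first main result.

**Theorem 3.4.** Satisfiability and containment for $\mathrm{GXPath}_=$ are ExpTime-complete, both over finite and over arbitrary data graphs.

The other two main results are proved in Sections 5.4 and 5.5.

**Theorem 3.5.** Containment is PSpace-complete for positive two-way RQDs and for $\mathrm{GXPath}^+_=$. For these languages, finite and unrestricted containment coincide.

**Theorem 3.6.** Satisfiability and containment for $\mathrm{GXPath}_{\rm cmp}$ are ExpTime-complete, both over finite and over arbitrary data graphs.

The lower bounds are inherited. Inclusion of regular expressions is PSpace-hard [14]. PDL is ExpTime-hard and has the finite model property [6], and its propositions can be written as $\langle a\rangle$ with fresh labels $a$.

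## 4 An Illustrative Example

One witness for $\langle((a\cdot a)_=)^+\rangle$ is an $a$-path $0,1,\dots,6$ in which $0,2,4,6$ share a value and all other values are distinct. Its derivation has one outer run with three gaps. The instances of (D3) record $\mathit{Eq}$ on the pairs

$$\{0,2\},\quad\{2,4\},\quad\{4,6\},\quad\{0,6\},\quad\{2,6\}.$$

Suppose that $\varphi_0$ also contains the level $\sigma=(a\cdot a\cdot a\cdot a)_=$, with parent $\lambda$. This expression leads from $0$ to $4$, a pair that is not recorded. However, the walk can be cut at $2$. Its two halves are summarized in $R_\sigma$ on $\{0,2\}$ and $\{2,4\}$, and (C2) copies both into $R_\lambda$. No value has to be remembered.

If $1$ and $3$ also shared a value, the two classes would cross. The expression $(a\cdot(a\cdot a)_=\cdot a)_=$ would then pass $2$ while the value of $1$ is pending, and the cut would be impossible. The rules never produce such a crossing.

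To see the role of stability, consider

$$\neg\big\langle a^*\cdot[\,\neg\langle a\rangle\vee\langle(a^+)_=\rangle\,]\big\rangle .$$

This holds on the $a$-path $\mathbb Z$ with pairwise distinct values, and in no finite graph. Record the true relations of this path on the sets $\{j,j+1\}$ and fold the path modulo $3$. The result is a quasi-model with three points. It is not stable, because the automaton for $a^+$ can go round the triangle by strict pairs.

## 5 Proofs

### 5.1 Complexity Analysis

**Lemma 5.1.** From $\varphi_0$ one can compute in polynomial time two guarded fixpoint sentences, of width bounded by an absolute constant, with the following properties. The first is satisfiable iff $\varphi_0$ has a quasi-model. The second has a finite model iff $\varphi_0$ has a finite stable quasi-model.

*Proof.* Use a 4-ary relation $T$ for the tuples whose entries form a guarded set. The points are the elements $x$ with $T(x,x,x,x)$. Use unary predicates for $\psi\in\ell(x)$ and $(x,r)\in A$, and binary predicates $E_a$, $\mathit{Eq}$ and $R^\lambda_{r,s}$. There are polynomially many predicates. Definition 3.1 becomes a conjunction of polynomially many guarded universal sentences with at most four variables.

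Derivability is a simultaneous least fixpoint. It has one predicate of arity at most two for each choice of a kind of goal, a level and states. Its quantifiers are guarded by $T$. This expresses (C5), and we add that $\varphi_0$ belongs to some label.

A finite structure is stable iff no infinite path of any $R_\lambda$ contains infinitely many strict pairs. For the second sentence we therefore also require, for each $\lambda$, that all configurations lie in the fixpoint

$$\mu(X_r)_{r}\,.\ \nu(Y_r)_{r}\,.\ \Big(\bigwedge_{s}\forall y\,\big(R^\lambda_{r,s}(x,y)\to Y_s(y)\wedge(R^\lambda_{s,r}(y,x)\vee X_s(y))\big)\Big)_{r},$$

where $r$ and $s$ range over $Q^\lambda$.

It remains to remove simultaneous fixpoints without an exponential blow-up. Consider a vector $(Z_j)$ with bodies $\vartheta_j$, and treat unary predicates as binary ones on the diagonal. Add pairwise disjoint unary predicates $K_j$ and a ternary relation $\mathit{Tag}$. Require that, for every guarded pair $(x,y)$ and every $j$, some $t$ satisfies $\mathit{Tag}(t,x,y)\wedge K_j(t)$. Replace the vector by one predicate $Z(t,x,y)$ with body

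$$\mathit{Tag}(t,x,y)\wedge\bigvee_j\big(K_j(t)\wedge\vartheta_j(x,y)\big),$$

and replace each atom $Z_j(x,y)$ by $\exists t\,(\mathit{Tag}(t,x,y)\wedge K_j(t)\wedge Z(t,x,y))$. At every stage of the iteration, $Z(t,x,y)$ agrees with $Z_j(x,y)$ for all tags $t$ of kind $j$. Any model can be supplied with tags by adding one element for each $j$, so finiteness is preserved. ∎

### 5.2 Soundness

**Lemma 5.2.** If $\varphi_0$ is satisfied in a data graph $G$, then it has a stable quasi-model whose points are the nodes of $G$.

*Proof.* Let all sets of at most four nodes be guarded, and label each node with the subexpressions true at it. Keep the edges, and take $\sim$ for $\mathit{Eq}$ and $\leadsto_\lambda$ for $R_\lambda$. For each root $\lambda$, put in $A$ the configurations from which some $(y,f_\lambda)$ is $\leadsto_\lambda$-reachable. Conditions (C1)–(C4) hold by the definitions and Lemma 2.1. The structure is stable because each $R_\lambda$ is transitive.

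For (C5), define a *stretch* of $\lambda$ to be a possibly empty sequence of local steps within $Q_\lambda$ and complete visits to children, including the steps that enter and leave them. The two end nodes of a stretch have equal values. Every $\leadsto_\lambda$-path between states of $Q_\lambda$ has the form

$$S_0\,e_1\,S_1\cdots e_m\,S_m \tag{3}$$

with stretches $S_j$ and edge steps $e_j$.

In the present structure, $\mathrm{Run}_\lambda(x,r;z,t)$ is derivable iff $(z,t)$ can be reached from $(x,r)$ by a sequence of moves of two kinds:

- local steps within $Q^\lambda$;
- derivable goals $\mathrm{Gap}_\sigma$, with $\sigma\prec\lambda$, between nodes of equal value.

Such sequences can be concatenated, and a sequence for a descendant of $\lambda$ is also one for $\lambda$.

We show by induction on levels that every stretch of $\lambda$ gives such a sequence. It suffices to treat a visit to a child $\sigma$, from $(u,i_\sigma)$ to $(v,f_\sigma)$ with $u\sim v$. Write its $\leadsto_\sigma$-path in the form (3). By induction, each $S_j$ gives a derivable goal $\mathrm{Run}_\sigma$. If $m=0$, we are done. Otherwise (D4) and (D5) derive a goal $\mathrm{Gap}_\sigma$ for $e_1S_1\cdots e_m$. Both of its end nodes have the value of $u$. So $S_0$, this gap and $S_m$ form the required sequence.

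If a root $\lambda$ is true at $x$, Lemma 2.1 gives a path (3) from $(x,i_\lambda)$ to some $(y,f_\lambda)$. Rules (D6) and (D7) then derive $\mathrm{Top}_\lambda(x,i_\lambda)$. ∎

### 5.3 Completeness

Fix a quasi-model with point set $N$. We first turn derivations into paths, and then glue copies of these paths together.

The *block* of a derivation has positions $0,\dots,m$, letters $a_1,\dots,a_m\in\Sigma^\pm$, and a map $h$ from positions to points. It is built as follows.

- Rule (D1) gives one position, mapped to $x$.
- An Edge premise gives two positions, mapped to its two points and joined by the letter used.
- Any other rule concatenates the blocks of its Edge and goal premises from left to right. The last position of each is identified with the first position of the next.

Each point variable of a rule instance thus corresponds to a position. These positions form the *bag* of the instance.

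For every instance of (D3), the pairs of positions corresponding to $\{x,y\}$ and $\{x,z\}$ are *class links*. Let $\approx$ be the equivalence that they generate. A *link* is a class link or a pair of consecutive positions. We view a block as a labelled data graph, with an $a_j$-edge from $j-1$ to $j$, data equality $\approx$, and labelling $\ell\circ h$.

The *regions* of a class $\{c_1<\dots<c_k\}$ are the open intervals $(c_j,c_{j+1})$ and the set of positions outside $[c_1,c_k]$.

**Lemma 5.3.** The block of a derivation of $\mathrm{Top}_\lambda(x,i_\lambda)$ has the following properties.

1. Its bags, arranged as in the derivation, form a tree decomposition in which every link lies in a bag. The map $h$ sends bags to guarded sets, class links to $\mathit{Eq}$-pairs, and edges to edges.
2. If $\{c_1<\dots<c_k\}$ is a class with $k\ge2$, then all $\{c_j,c_{j+1}\}$ and $\{c_1,c_k\}$ are class links.
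3. Given any class, every other class lies within one of its regions.
4. $(0,i_\lambda)\leadsto_\lambda(m,f_\lambda)$.

*Proof.* A subderivation can share only its first and last positions with the rest of the derivation. Any shared position lies in its root bag and in the parent bag. Together with the side conditions of the rules, this gives the first assertion.

Each Run premise of (D5), (D6) or (D7) is derived by a chain of instances of (D2) and (D3) that ends in (D1). Call the first positions of the Run goals in this chain its *junctions*. The whole block is partitioned into intervals spanned by such chains, and so is the interior of each gap. A position in the interval of a chain is either a junction or interior to one of the chain's gaps. Hence every position is a junction of exactly one chain.

Class links join junctions of the same chain. They include all pairs of consecutive junctions, and the pair of the first and the last. So the classes are exactly the sets of junctions, which proves the second assertion. The intervals of two different chains are disjoint, or one lies in the interior of a gap of the other. This proves the third.

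For the fourth, use induction on derivations. The first and last positions of a goal $\mathrm{Run}_\mu$ or $\mathrm{Gap}_\mu$, paired with the states of the goal, are related by $\leadsto_\mu$. For (D3) this follows from (2), since the ends of the gap are $\approx$-equivalent. For (D2), the local step belongs to $\mu$ or to a descendant of $\mu$, and in the latter case (2) applies with $u=v$. The remaining rules only compose steps and walks of one level. ∎

For each point $x$ and each root $\lambda\in\ell(x)$, fix one such block. Let $F$ be the free group with a generator $e_j$ for every position $j$ of every chosen block. For a normal subgroup $H$ of $F$, define a labelled data graph $G_H$ as follows.

- The nodes are the pairs $(x,g)\in N\times F/H$. We put $\pi(x,g)=x$ and give $(x,g)$ the label $\ell(x)$.
- For each block and each $g\in F/H$ there is a *copy* of the block, which places position $j$ at the node $(h(j),g\,e_j)$.
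- The edges, links and class links of $G_H$ are those of the copies.
- Data equality is the equivalence generated by the class links.

A link traversed from position $j$ to position $k$ has the *value* $e_j^{-1}e_k\in F$. It multiplies the second component of a node on the right by this value. We also give each node a trivial link to itself, of value $1$. The value of a path is the product of the values of its links.

Let $K_\lambda(H)$ be the directed graph on the configurations of $G_H$ with states in $Q^\lambda$ that has an arc from $(u,r)$ to $(v,s)$ for each link from $u$ to $v$ such that $(\pi u,r)\,R_\lambda\,(\pi v,s)$.

For $H'\le H$, the projection $G_{H'}\to G_H$ preserves labels, edges, data equality, links and arcs. Paths of links or arcs lift along it from any starting node above their first node. We write $G_1$ and $K_\lambda(1)$ when $H$ is trivial.

The next lemma is the reason why no stack is needed.

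**Lemma 5.4.** Let $\sigma$ be a child of $\lambda$, and let $u\sim v$ in $G_1$. If $K_\sigma(1)$ has a path from $(u,r)$ to $(v,s)$, then so does $K_\lambda(1)$.

*Proof.* Consider the incidence graph whose vertices are the nodes and the copies, with one edge for each position of each copy. A closed walk without backtracking would spell a non-empty reduced word equal to $1$ in $F$. So this graph is a forest.

*Claim 1.* If $c$ and $c'$ are equal or linked, and $K_\sigma(1)$ has a path from $(c,p)$ to $(c',q)$, then $(\pi c,p)\,R_\sigma\,(\pi c',q)$.

Join the tree decompositions of the copies through a singleton bag for each node. Since the incidence graph is a forest, this gives a tree decomposition of each component of $G_1$. Call a pair of configurations a *move* if their nodes share a bag and the pair projects into $R_\sigma$. Every arc is a move.

Choose a finite subtree containing a bag $B_0\supseteq\{c,c'\}$ and a bag for each move of the path. Let $B\ne B_0$ be a leaf of it, with neighbour $B'$. The nodes of $B\setminus B'$ occur in no other bag of the subtree. So every excursion of the path into $B\setminus B'$ stays in $B$, and starts and ends in $B\cap B'$. By (C1), it can be replaced by a single move in $B'$. We can then discard $B$. Eventually only $B_0$ remains, and (C1) proves the claim.

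*Claim 2.* Suppose that a path of links has distinct ends $c,c'$ in a data class $C$, and no inner node in $C$. Then $c$ and $c'$ are joined by a class link.

Some path of class links connects $c$ to $c'$. Cancel the backtracking in the corresponding walk of the incidence forest. This shows that the simple path from $c$ to $c'$ in the forest meets only nodes of $C$, and crosses each copy between $\approx$-equivalent positions. The given path must visit all these nodes, so there are no inner ones. Thus $c$ and $c'$ belong to one class $\{c_1<\dots<c_k\}$ of one copy.

A detour out of this copy returns to the node where it left, so we may delete all detours. By Lemma 5.3(3), a link with neither end in the class stays within one region. A link with exactly one end in the class joins consecutive positions. Hence, if the path has inner positions, they lie in one region, and both $c$ and $c'$ border it. If it has none, it is a class link or joins consecutive positions. In every case Lemma 5.3(2) proves the claim.

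Now cut the path in the statement at its visits to the data class of $u$. By Claim 2, the end nodes of each piece are equal or joined by a class link. Their projections therefore satisfy $\mathit{Eq}$. By Claim 1, the ends of the piece project to a pair in $R_\sigma$, and by (C2) this pair is in $R_\lambda$. So each piece can be replaced by an arc of $K_\lambda(1)$. ∎

In a finite graph $G_H$, Claim 2 can fail. The following approximate version of Lemma 5.4 suffices.

**Lemma 5.5.** Suppose that the quasi-model is finite and stable. Let $\sigma$ be a child of $\lambda$, and let $H$ be a normal subgroup of finite index. Then there is a normal subgroup $H'\le H$ of finite index with the following property. If $u\sim v$ in $G_{H'}$ and $K_\sigma(H')$ has a path from $(u,r)$ to $(v,s)$, then $K_\lambda(H)$ has a path between the projections of these configurations.

*Proof.* The graph $K_\sigma(H)$ is finite. Let $L(\kappa,\kappa')\subseteq F$ be the set of values of its paths from $\kappa$ to $\kappa'$.

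An arc inside a strongly connected component projects to a pair on a closed path of $R_\sigma$. By stability, that pair is not strict. So the same link, traversed backwards, gives a reverse arc with the inverse value. It follows that $L(\kappa,\kappa)$ is a subgroup. It is finitely generated, being an image of the fundamental group of a finite graph. For $\kappa'$ in the component of $\kappa$, the set $L(\kappa,\kappa')$ is a coset of this subgroup. An arbitrary path uses one of finitely many sequences of arcs between components. Hence every $L(\kappa,\kappa')$ is simple.

Similarly, let $Y(\bar v,\bar u)$ be the set of values of paths of class links from $\bar v$ to $\bar u$ in $G_H$. It is empty or a coset of a finitely generated subgroup. So the finitely many sets

$$X(\bar u,r,\bar v,s)=L\big((\bar u,r),(\bar v,s)\big)\cdot Y(\bar v,\bar u)$$

are simple. By Theorem 2.3, there is a normal subgroup $H'\le H$ of finite index that is disjoint from each of them that omits $1$.

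Let $u,v,r,s$ be as in the statement, and let $\bar u,\bar v$ be the projections of $u,v$. Follow the given path and return from $v$ to $u$ by class links. The resulting path is closed in $G_{H'}$, so its value lies in $H'\cap X(\bar u,r,\bar v,s)$. Therefore $1\in X(\bar u,r,\bar v,s)$.

Choose a path of $K_\sigma(H)$ from $(\bar u,r)$ to $(\bar v,s)$, followed by a path of class links back to $\bar u$, with total value $1$. Its lift to $G_1$ is closed. The lift of the first part is thus a path of $K_\sigma(1)$ between nodes with equal data. Apply Lemma 5.4 and project the result to $G_H$. ∎

**Lemma 5.6.** Let $\lambda$ be a level.

1. If $\kappa\leadsto_\lambda\kappa'$ in $G_1$, then $K_\lambda(1)$ has a path from $\kappa$ to $\kappa'$.
2. Suppose that the quasi-model is finite and stable, and let $H$ be normal of finite index. Then there is a normal subgroup $H^*\le H$ of finite index such that, whenever $\kappa\leadsto_\lambda\kappa'$ in $G_{H^*}$, the graph $K_\lambda(H)$ has a path between the projections of $\kappa$ and $\kappa'$.

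*Proof.* We use induction on levels. By Lemma 5.3(1) and (C2), every $\lambda$-step of any $G_H$ is an arc of $K_\lambda(H)$. It remains to treat the pairs given by (2) for a child $\sigma$. For the first assertion, use the induction hypothesis and Lemma 5.4.

For the second, apply Lemma 5.5 to $\sigma$ and $H$, obtaining $H'_\sigma$. Then apply the induction hypothesis to $\sigma$ and $H'_\sigma$, obtaining $H^*_\sigma$. Let $H^*$ be the intersection of $H$ and all the $H^*_\sigma$.

Suppose that $(u,r)\leadsto_\sigma(v,s)$ and $u\sim v$ in $G_{H^*}$. Both relations survive the projection to $G_{H^*_\sigma}$. So $K_\sigma(H'_\sigma)$ has a path between the projected configurations, whose nodes have equal data. By the choice of $H'_\sigma$, the required path exists in $K_\lambda(H)$. ∎

**Corollary 5.7.** If $\varphi_0$ has a quasi-model, then it is satisfiable. If it has a finite stable quasi-model, then it has a finite model.

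*Proof.* In the first case let $G=G_1$. In the second, apply Lemma 5.6(2) with $H=F$ to each root, and let $G$ be the graph given by the intersection of the resulting subgroups. This graph is finite. We claim that for every root $\lambda$ and node $u$ of $G$,

$$\lambda\in\ell(u)\iff(u,i_\lambda)\leadsto_\lambda(v,f_\lambda)\text{ for some }v .$$

From left to right, take the copy of the block for $\pi u$ and $\lambda$ that places position $0$ at $u$, and use Lemma 5.3(4). From right to left, Lemma 5.6 yields an $R_\lambda$-path from $(\pi u,i_\lambda)$ to $(\pi v,f_\lambda)$, and (C3) applies.

By Lemma 2.1, (C4) and induction on expressions, each label consists of exactly the subexpressions true at its node. Hence $\varphi_0$ holds somewhere in $G$. ∎

This completes the proofs of Theorems 3.3 and 3.4.

### 5.4 The Positive Fragments

By (1), it suffices for Theorem 3.5 to decide satisfiability of $\varphi_0=\varphi_1\wedge\neg\varphi_2$, where $\varphi_1$ and $\varphi_2$ contain no negation. In any model, a finite subgraph already witnesses $\varphi_1$, and $\varphi_2$ remains false in that subgraph. So finite and unrestricted satisfiability coincide.

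Define a *one-sided quasi-model* like a quasi-model, with these changes.

- The relations $R_\lambda$, the set $A$ and conditions (C1)–(C3) concern only the levels of $\varphi_2$.
- Condition (C5) concerns only the roots of $\varphi_1$.
- Some label contains $\varphi_1$ but not $\varphi_2$. Membership of $\varphi_0$ is not required.
- Condition (C4) is replaced by (U) and (L) below.

**(U)** On subexpressions of $\varphi_2$, a label contains $\top$, contains a conjunction if it contains both parts, and contains a disjunction if it contains one part.

**(L)** On subexpressions of $\varphi_1$, a label contains both parts of each of its conjunctions and one part of each of its disjunctions.

**Lemma 5.8.** The expression $\varphi_0$ is satisfiable iff it has a one-sided quasi-model.

*Proof.* One direction follows from Lemma 5.2. For the other, build $G_1$ from blocks for the roots of $\varphi_1$. The proofs of Lemmas 5.4 and 5.6(1) use (C1) and (C2) only for the levels under consideration, so they apply to the levels of $\varphi_2$. Now argue as in Corollary 5.7, using the monotonicity of $[\![\alpha]\!]_\ell$. By (L) and (C5), the subexpressions of $\varphi_1$ in a label are true at its node. By (U) and (C3), the subexpressions of $\varphi_2$ true at a node are in its label. ∎

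*Proof of Theorem 3.5.* A *type* is a structure on at most four points, with all subsets guarded. It carries $E_a$, $\mathit{Eq}$, and the labels, relations $R_\lambda$ and set $A$ for $\varphi_2$. It must satisfy (C1)–(C3) and (U). Types have polynomial size and can be checked in polynomial time.

Add goals $\mathrm{Holds}(x,\psi)$ for the node subexpressions $\psi$ of $\varphi_1$. Give them the evident rules for $\top$, $\wedge$ and $\vee$, and the rule $\mathrm{Holds}(x,\lambda)\Leftarrow\mathrm{Top}_\lambda(x,i_\lambda)$ for roots $\lambda$. In (D2), replace the requirement $\psi\in\ell(x)$ of a test transition by a first premise $\mathrm{Holds}(x,\psi)$.

Our nondeterministic procedure receives a goal and a type on the points of that goal. It does the following.

1. Guess a rule instance with that conclusion. Additional variables may denote old points or fresh ones.
2. Guess a type on the points of the instance that extends the given type, and check the side conditions in it.
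3. Call the procedure on each goal premise, with the restriction of the guessed type.

The initial goal is $\mathrm{Holds}(x_0,\varphi_1)$, with a guessed type whose label omits $\varphi_2$.

If $\varphi_0$ has a model, the procedure succeeds by following derivations in the structure of Lemma 5.2 and guessing the true types.

Conversely, take the union of the types guessed in a successful computation. Let the guarded sets be the subsets of their domains. Points common to two calls are passed along the whole path between these calls, so any two types agree on their common points. Each instance of (C1)–(C3) and (U) concerns a single guarded set, and hence holds in the union. Put $\psi$ in $\ell(x)$ whenever $\mathrm{Holds}(x,\psi)$ was called. Then (L) and (C5) hold, and we have a one-sided quasi-model.

To bound the space, treat the last goal premise of each rule as a tail call. If the expression or level of a goal has length $k$, give the goal the weight

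- $3k+2$ for Holds,
- $3k+1$ for Top and Gap,
- $3k$ for Run.

Inspection of the rules shows that tail calls do not increase the weight and that all other calls decrease it. The stack therefore holds linearly many records, each of polynomial size. Savitch's theorem gives a deterministic PSpace algorithm. ∎

### 5.5 Comparisons, Constants and Nominals

We prove Theorem 3.6 by two polynomial reductions, each preserving satisfiability and finite satisfiability.

The intermediate language $\mathcal L$ is interpreted on graphs without data. It has the navigational operators of $\mathrm{GXPath}_=$, the universal path $U$, propositions and nominals. It also has node expressions $\mathrm{loop}(\alpha)$, true at $u$ iff $(u,u)\in[\![\alpha]\!]$. Thus $\mathcal L$ is PDL with converse, loops, nominals and the universal program. Write $\overline\alpha$ for the converse of $\alpha$, obtained by reversing the expression and inverting its letters.

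**Lemma 5.9.** $\mathrm{GXPath}_{\rm cmp}$ reduces to $\mathcal L$.

*Proof.* Given $\varphi_0$, take a proposition $P_\psi$ for each node subexpression $\psi$, now identifying equal subexpressions. Take fresh edge labels $\mathit{eq}$ and $\mathit{neq}$. Let $\alpha^\circ$ be $\alpha$ with each outermost test $[\psi]$ replaced by $[P_\psi]$. Define

$$W=\mathit{eq}\ \cup\bigcup_{\psi=\langle\alpha\ne\beta\rangle}\overline{\alpha^\circ}\cdot[\neg P_\psi]\cdot\beta^\circ\ \cup\ \bigcup_c\,[P_{=c}]\cdot U\cdot[P_{=c}],
\qquad Z=(W\cup\overline W)^* .$$

Using $U$, assert that $P_{\varphi_0}$ holds somewhere and that the following hold everywhere:

- the Boolean definitions of the $P_\psi$, together with $P_o\leftrightarrow o$ and $P_{\langle\alpha\rangle}\leftrightarrow\langle\alpha^\circ\rangle$;
- $P_{\langle\alpha=\beta\rangle}\leftrightarrow\mathrm{loop}(\alpha^\circ\cdot Z\cdot\overline{\beta^\circ})$;
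- $P_{\langle\alpha\ne\beta\rangle}\to\mathrm{loop}(\alpha^\circ\cdot\mathit{neq}\cdot\overline{\beta^\circ})$, and $\neg\mathrm{loop}(\mathit{neq}\cdot Z)$;
- $P_{=c}\leftrightarrow\langle Z\cdot[P_{=c}]\rangle$, and $\neg(P_{=c}\wedge P_{=d})$ for distinct constants $c,d$.

Given a model of $\varphi_0$, interpret $\mathit{eq}$ as $\sim$, $\mathit{neq}$ as its complement, and $P_\psi$ as the truth set of $\psi$. Then $Z$ denotes $\sim$, and all the assertions hold.

Conversely, in a model of the assertions, $Z$ is an equivalence. The non-empty sets $P_{=c}$ are distinct $Z$-classes. Give each such class its constant $c$, and give every other class a fresh value. By induction, $P_\psi$ is the truth set of $\psi$.

The only case needing comment is $\psi=\langle\alpha\ne\beta\rangle$. If $P_\psi$ holds at $u$, then some $\alpha$-successor and some $\beta$-successor of $u$ are joined by $\mathit{neq}$, and so they are not $Z$-related. If $P_\psi$ fails at $u$, then $W$ relates every $\alpha$-successor of $u$ to every $\beta$-successor.

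Both directions keep the set of nodes. ∎

**Lemma 5.10.** $\mathcal L$ reduces to $\mathrm{GXPath}_=$.

*Proof.* Given $\theta$, add an edge label $a_P$ for each proposition, a label $a_o$ for each nominal, and one further label $b$. Let $U'$ be the star of the union of all labels and their converses, and put

$$D=\Big((U')_=\ \cup\ \bigcup_o\,[\langle a_o\rangle]\cdot U'\cdot[\langle a_o\rangle]\Big)^* .$$

Define a translation that sends $U$ to $U'$, commutes with $\cdot$, $\cup$, $^+$, $\langle\,\rangle$ and the Boolean operators, and satisfies

$$\varepsilon'=D,\qquad a'=D\cdot a\cdot D,\qquad[\psi]'=D\cdot[\psi'],$$

$$P'=\langle D\cdot a_P\rangle,\qquad o'=\langle D\cdot a_o\rangle,\qquad\mathrm{loop}(\alpha)'=\langle(\alpha')_=\rangle .$$

The reduction outputs $\theta'\wedge\bigwedge_o\langle U'\cdot a_o\rangle$.

Suppose that the output holds at a node of a data graph. We may restrict the graph to the connected component of that node, so that $U'$ is total. Then $D$ is an equivalence containing $\sim$. For each $o$, the sources of $a_o$-edges exist and lie in one $D$-class.

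Form the quotient by $D$. Let $o$ name the class just described, and let $P$ hold at the classes containing a source of an $a_P$-edge. By induction, each translated expression denotes the full preimage of what the original expression denotes in the quotient. For $\mathrm{loop}(\alpha)$, note that a pair in $(\alpha')_=$ lies within one class. Conversely, an $\alpha$-loop at the class of $u$ puts $(u,u)$ in $(\alpha')_=$. So the quotient satisfies $\theta$.

For the other direction, take a model of $\theta$. Mark its propositions and nominals by self-loops, join all pairs of nodes by $b$-edges, and give the nodes distinct values. Then $D$ is the identity, and the same induction shows that the output is satisfied.

Both directions preserve finiteness. ∎

Theorem 3.6 follows from Lemmas 5.9 and 5.10, Theorem 3.4 and the reduction (1).

## 6 Concluding Remarks

Nested data equality tests do not raise the worst-case complexity of containment for two-way graph queries. The problem stays in PSpace without negation and in ExpTime with negation of node expressions, also over finite graphs. The ExpTime bound holds as well for the comparisons $\langle\alpha=\beta\rangle$ and $\langle\alpha\ne\beta\rangle$, although the corresponding problem on trees is not primitive recursive.

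We have treated the two kinds of comparison separately. Constants, nominals and negated comparisons $\langle\alpha\ne\beta\rangle$ can force data classes to cross, so Lemma 5.4 does not cover their combination with $\alpha_=$. We make no claim about that combination. Our finite models come from Theorem 2.3, and we have not bounded their size. The decision procedures do not need to construct them.

## References

1. C. Areces, V. Cassano, R. Fervari. Data-aware hybrid tableaux. arXiv:2406.12090.
2. V. Bárány, M. Bojańczyk. Finite satisfiability for guarded fixpoint logic. *Inf. Process. Lett.* 112, 2012.
3. B. Bednarczyk, M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.
4. R. Danecki. Propositional dynamic logic with strong loop predicate. *MFCS* 1984.
5. D. Figueira, L. Segoufin. Bottom-up automata on data trees and vertical XPath. *Log. Methods Comput. Sci.* 13, 2017.
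6. M. Fischer, R. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.* 18, 1979.
7. S. Göller, M. Lohrey, C. Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. *J. Symb. Log.* 74, 2009.
8. E. Grädel, I. Walukiewicz. Guarded fixed point logic. *LICS* 1999.
9. B. Herwig, D. Lascar. Extending partial automorphisms and the profinite topology on free groups. *Trans. Amer. Math. Soc.* 352, 2000.
10. E. Kostylev, J. Reutter, D. Vrgoč. Containment of data graph queries. *ICDT* 2014.
11. E. Kostylev, J. Reutter, D. Vrgoč. Containment of queries for graphs with data. *J. Comput. Syst. Sci.* 92, 2018.
12. E. Kostylev, J. Reutter, D. Vrgoč. Static analysis of navigational XPath over graph databases. *Inf. Process. Lett.* 116, 2016.
13. L. Libkin, W. Martens, D. Vrgoč. Querying graphs with data. *J. ACM* 63, 2016.
14. A. Meyer, L. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT* 1972.
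15. Y. Nakamura. Derivatives on graphs for the positive calculus of relations with transitive closure. *Log. Methods Comput. Sci.*, 2025.
16. Y. Nakamura. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. *FSCD* 2026; arXiv:2512.22930.
17. J.-É. Pin, C. Reutenauer. A conjecture on the Hall topology for the free group. *Bull. London Math. Soc.* 23, 1991.
18. L. Ribes, P. Zalesskii. On the profinite topology on a free group. *Bull. London Math. Soc.* 25, 1993.
19. M. Vardi. Reasoning about the past with two-way automata. *ICALP* 1998.
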